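\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\newcommand{\eps}{\epsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1~}}

\title{From Fault-Free to Fault-Tolerant:\\ A Short Proof for Optimal Spanners in Doubling Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$k$-fault-tolerant $(1+\eps)$-spanner} of a metric is a graph on its points that approximates the distances between surviving points within a factor of $1+\eps$, whichever $k$ points are deleted. Solomon (STOC'14) proved that every $n$-point doubling metric has such a spanner with degree $O(k)$, hop-diameter $O(\log n)$ and weight $O(k^2+k\log n)\cdot\omega(MST)$, and that it can be built in time $O(n\log n+kn)$.

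We give a short proof of this theorem, with the same dependence on $\eps$ and on the dimension, by reducing it to the fault-free case. We find $O(k)$ subsets of the points, called \emph{lanes}, one of which must escape the faults, and a graph of degree $O(k)$ and weight $O(k^2)\cdot\omega(MST)$ that links every point to every lane. It then suffices to add an ordinary spanner for each lane. We construct that spanner as well, so the only algorithm taken from the literature is the construction of a net-tree.

Applied to a known light spanner, the same reduction also gives the fault-tolerant spanners of weight $O(k^2)\cdot\omega(MST)$ due to Le, Solomon and Than (FOCS'23).
\end{abstract}

\section{Introduction}

\noindent{\bf 1.1~ Euclidean Spanners.~}
Let $X$ be a set of $n$ points in $\mathbb R^d$, let $\delta$ be the distance between them, and give each edge $pq$ the weight $\delta(p,q)$. A graph $H$ on $X$ is a \emph{$(1+\eps)$-spanner} if it joins any two points $p,q$ by a path of weight at most $(1+\eps)\delta(p,q)$. Three measures of its quality will concern us. The \emph{degree} is the largest number of edges at a point. The \emph{lightness} is the total weight $\omega(H)$ divided by the weight of a minimum spanning tree. The \emph{diameter} is the least $\Lambda$ for which all these paths can be chosen with at most $\Lambda$ edges. The book \cite{NS07} surveys the subject.

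The graph $H$ is \emph{$k$-fault-tolerant} ($k$-FT) if $H\setminus F$ is a $(1+\eps)$-spanner of $X\setminus F$ for every set $F$ of at most $k$ points. For an FT spanner we require the diameter bound to hold in every such $H\setminus F$. Levcopoulos, Narasimhan and Smid \cite{LNS98} introduced FT spanners in STOC'98. They need degree $\Omega(k)$ and, in the worst case, lightness $\Omega(k^2)$. Czumaj and Zhao \cite{CZ04} matched both bounds with a slow greedy algorithm.

Without faults, Arya et al.\ \cite{ADMSS95} conjectured that constant degree can be combined with logarithmic diameter and lightness. Elkin and Solomon \cite{ES15} proved this, and the lightness is optimal for that diameter \cite{DES10}.

\head{1.2~ Doubling Metrics.}
The definitions above make sense in any finite metric $(X,\delta)$. Its \emph{doubling dimension} is the least $d$ for which $2^d$ balls of radius $r/2$ suffice to cover any ball of radius $r$ \cite{GKL03}, and it is called \emph{doubling} when $d=O(1)$. Chan, Li and Ning \cite{CLN12a} were the first to build FT spanners in such metrics. Later work \cite{CLN12,Sol12,CLNS15} combined degree $O(k^2)$ with diameter $O(\log n)$ and lightness $O(k^2\log n)$. Solomon then obtained the following theorem; see Table~\ref{tab}.

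\begin{theorem}[Solomon \cite{Sol14}]\label{main}
Given an $n$-point metric of doubling dimension $d$, a number $0<\eps\le 1/2$ and an integer $0\le k\le n-2$, one can construct in time $\eps^{-O(d)}(n\log n+kn)$ a $k$-FT $(1+\eps)$-spanner of degree $\eps^{-O(d)}(k+1)$, diameter $O(\log n)$ and lightness $\eps^{-O(d)}(k^2+(k+1)\log n)$.
\end{theorem}

We write $k+1$ so that the bounds are meaningful at $k=0$. For larger $\eps$, use the spanner for $\eps=1/2$. The constant in the diameter bound is absolute.

The original proof is long, and we know of no other. It builds fault-tolerance into a particular spanner, which suggests the following question.

\begin{question}\label{q}
Can an arbitrary spanner construction for doubling metrics be made fault-tolerant while keeping its degree, diameter and lightness under control?
\end{question}

\head{Our Results.}
We answer Question~\ref{q} with a reduction (Theorem~\ref{red}) and derive Theorem~\ref{main} from it. The reduction needs the case $k=0$, which is known \cite{ES15,CLNS15}; we include a short proof of that case too. No result on fault-tolerant or bounded-degree spanners is assumed in the proof of Theorem~\ref{main}.

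\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
Reference & Degree & Diameter & Lightness & Running time\\ \hline
\cite{CLNS15} & $O(k^2)$ & $O(\log n)$ & $O(k^2\log n)$ & $O(n\log n+k^2n)$\\ \hline
\cite{Sol14}; Theorem~\ref{main} & $O(k)$ & $O(\log n)$ & $O(k^2+k\log n)$ & $O(n\log n+kn)$\\ \hline
\cite{LST23}; Corollary~\ref{light} & $O(k)$ & --- & $O(k^2)$ & $O(n\log n+kn)$\\ \hline
\end{tabular}
\caption{FT spanners in doubling metrics, for $k\ge1$ and fixed $\eps$ and $d$. The last two rows both follow from Theorem~\ref{red}.}\label{tab}
\end{table}

\head{1.3~ Our and Previous Techniques.}
Solomon \cite{Sol14} starts from the net-tree spanner of \cite{GGN04,CGMZ05} and represents each tree node by $O(k)$ nearby points, its surrogates. These must be replaced as their degrees grow. The replacement is managed at every level of the tree by friend sets, reserve sets, terms of appointment, and a relation between leeches and hosts. A long induction shows that fresh surrogates never run out. The spanner is then modified for lightness and for diameter, and its fault-tolerance is re-established each time.

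We deal with faults at essentially one scale per point, the scale at which the point first has a cluster of about $k$ points near it. There the point connects directly to small clusters, and it files a \emph{request} with each large cluster. A request is answered by $K=O(k)$ edges into the vicinity of the cluster, one for each lane. All larger distances are left to ordinary spanners on the lanes.

The one difficulty is that a cluster may receive requests at many scales. We put these requests in a queue, ordered by scale, and \emph{let earlier requesters serve later ones}. A point that stands $\Theta(k)$ places earlier in the queue is, at the current scale, as good as a point of the cluster. Each request thus supplies a new server, and there is nothing to prove about running out. The lanes are the positions in the queues modulo $K$. A point may lie in several lanes, but only in $O(1)$ of them, so $k$ faults cannot hit them all.

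Several ingredients have precedents. Passing the load of a net-point to its neighbors from lower levels is the degree reduction of Chan, Gupta, Maggs and Zhou \cite{CGMZ05}; see also \cite{GR08}. Routing through a fault-free color class appears in \cite{CLN12a,CLN12}. The distinction between small and large nodes, and the use of surrogates from outside a subtree, appear in \cite{Sol14}. Section~\ref{sec:diam} follows the plan of \cite{CLN12,Sol12,CLNS15}, which adds shortcuts only at negligible scales, and it uses a form of the one-dimensional spanner of \cite{SE10}. Our contribution is the reduction and the queues behind it.

\head{1.4~ Related Results.}
Locality-sensitive orderings \cite{CHJ20,FL22,LL24} give another route to degree $O(k)$: join each point to its next $k+1$ points in each ordering. This route requires constructing the orderings, and it does not give the diameter or the lightness in Theorem~\ref{main}.

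Kapoor and Li \cite{KL13} announced degree $O(k)$ and lightness $O(k^2)$ in time $O(n\log n+kn)$ for Euclidean points. Le, Solomon and Than \cite{LST23} proved these bounds in doubling metrics, using a light net-forest and a refined choice of surrogates. They give no diameter bound, so their result is incomparable with Theorem~\ref{main}. It too follows from our reduction.

\begin{corollary}[Le, Solomon and Than \cite{LST23}]\label{light}
For fixed $\eps$ and $d$ and any $1\le k\le n-2$, a $k$-FT $(1+\eps)$-spanner of degree $O(k)$ and lightness $O(k^2)$ can be built in time $O(n\log n+kn)$.
\end{corollary}

\head{1.5~ Organization.}
Section~\ref{sec:pre} sets up the net-tree. Section~\ref{sec:red} gives the reduction and analyzes its degree and stretch, and Section~\ref{sec:light} bounds its weight. Section~\ref{sec:diam} builds the spanner used on the lanes. Section~\ref{sec:time} bounds the running time and completes the proofs.

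\section{Preliminaries}\label{sec:pre}

Throughout, $(X,\delta)$ has $n\ge2$ points and doubling dimension $d$, and $W$ is the weight of its minimum spanning tree. Distances can be evaluated in constant time. The following facts are standard.

\begin{fact}\label{std}
(a) A ball of radius $R\ge r$ contains at most $(2R/r)^{O(d)}$ points with pairwise distances at least $r$.
(b) Every subset of $X$ has doubling dimension at most $2d$.
(c) All distances are at most $W$, and every subset of $X$ has a closed tour of weight at most $2W$.
\end{fact}

\head{Net-tree.}
A \emph{net-tree} is given by sets $N_i\subseteq N_{i-1}\subseteq X$ for $i\in\mathbb Z$, where $N_i=X$ for all small $i$, $|N_i|=1$ for all large $i$, and distinct points of $N_i$ are at distance at least $5^i$. Its \emph{level-$i$ nodes} are the pairs $(v,i)$ with $v\in N_i$; for the purpose of distances, $(v,i)$ stands for $v$. Each node $(v,i-1)$ has a parent $(u,i)$ with $\delta(u,v)\le3\cdot5^i$, and $u=v$ whenever $v\in N_i$.

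We identify a point $p$ with its nodes at very low levels, and write $p_i$ for its level-$i$ ancestor. The \emph{points of} a level-$i$ node $x$ are the points $p$ with $p_i=x$. A node counts as its own ancestor and descendant.

\begin{theorem}[\cite{CG06,GR08}]\label{net}
A net-tree can be computed in time $2^{O(d)}n\log n$. It is represented by listing, for every point but one, its highest node and the parent of that node.
\end{theorem}

\head{Neighbors.}
Let $t$ be the least integer for which
\[
\gamma:=5^{t-1}\ge 1000/\eps .
\]
Two level-$i$ nodes are \emph{neighbors} if they are within distance $\gamma5^i$. In particular, each node is its own neighbor. Let $\xi$ be the largest number of neighbors of a node. By Fact~\ref{std}(a), $\xi=\eps^{-O(d)}$. The \emph{level of a pair} of distinct points $p,q$ is the least $i$ with $\delta(p,q)\le\gamma5^i/2$.

\begin{observation}\label{obs}
(a) All descendants and all points of a level-$i$ node are within $4\cdot5^i$ of it.
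(b) Siblings are neighbors, so a node has at most $\xi$ children. Parents of neighbors are neighbors.
(c) If the pair $p,q$ has level $i$, then $5^i\le\eps\,\delta(p,q)/100$, and $p_j,q_j$ are neighbors for all $j\ge i$.
\end{observation}
\begin{proof}
For (a), $\sum_{j\le i}3\cdot5^j<4\cdot5^i$. For (b), level-$i$ siblings are within $30\cdot5^i$, and parents of level-$i$ neighbors are within $(\gamma+30)5^i\le\gamma5^{i+1}$. For (c), $\delta(p,q)>\gamma5^i/10$, and $\delta(p_j,q_j)\le(\gamma/2+8)5^j$ by (a).
\end{proof}

\section{Fault-Tolerant Spanners with Optimal Degree}\label{sec:red}

The next theorem is the part of the proof that concerns faults.

\begin{theorem}[The Reduction]\label{red}
For every $k\ge1$, one can compute in time $\eps^{-O(d)}(n\log n+kn)$ a graph $L$ on $X$ and $\eps^{-O(d)}k$ subsets of $X$, called \emph{lanes}, with the following properties.
\begin{enumerate}
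\item[(a)] The degree of $L$ is $\eps^{-O(d)}k$, and each point belongs to $\eps^{-O(d)}$ lanes.
\item[(b)] Every set of at most $k$ points is disjoint from some lane.
\item[(c)] Let $Y$ be a lane, and let $p,q$ be distinct points that are not adjacent in $L$. There are $p',q'\in Y$, equal or adjacent in $L$ to $p,q$ respectively, such that
\[
\delta(p,p')+\delta(p',q')+\delta(q',q)\le(1+\eps)\,\delta(p,q).
\]
\item[(d)] $\omega(L)\le\eps^{-O(d)}k^2\,W$.
\end{enumerate}
\end{theorem}

\subsection{The Construction}

Set
\[
C=(t+1)\xi,\qquad K=(C+1)k+1,\qquad M=t\xi^2K .
\]
Thus $C=\eps^{-O(d)}$ does not depend on $k$, while $K$ and $M$ are $\eps^{-O(d)}k$. If $n\le CK$, the complete graph with one empty lane satisfies the theorem. So assume $n>CK$.

\head{3.1.1~ Small, Large and Dense Nodes.}
A node is \emph{large} if it has at least $K$ points, and \emph{small} otherwise. A level-$i$ node is \emph{dense} if some large level-$i$ node lies within $9\cdot5^i$ of it. In particular, large nodes are dense. Let $h(p)$ be the lowest level $i$ at which $p_i$ is dense. It exists because all nodes at very low levels are small and all nodes at very high levels are large.

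A \emph{core} is a large node with no large child. Distinct cores have no point in common. Every large node $x$ has a core among its descendants; fix one and call it the core of $x$.

\head{3.1.2~ Scanning.}
Each point $p$ \emph{scans} all neighbors of $p_j$ for $h(p)-t\le j\le h(p)$. These are at most $C$ nodes. If a scanned node $x$ is small, $p$ \emph{lists} all points of $x$. If $x$ is large, $p$ makes the \emph{request} $(p,x)$.

\head{3.1.3~ Queues and Lanes.}
Each core $z$ has a \emph{queue}, which is a sequence of points with repetitions allowed. Positions $1,\dots,K$ hold $K$ distinct points of $z$. Next, take the requests $(p,x)$ for which $z$ is the core of $x$, and number them $1,2,\dots$ in nondecreasing order of the level of $x$. If request number $a$ is $(p,x)$, put $p$ in position $K+a$. The \emph{servers} of this request are the points in positions
\[
b+1,\dots,b+K,\qquad\text{where } b=\max\{a-M,\,0\}.
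\]
For $c=1,\dots,K$, lane $Y_c$ consists of the points that occupy a position congruent to $c$ modulo $K$ in some queue. \emph{Every request therefore has a server in every lane.}

\head{3.1.4~ The Edges.}
The graph $L$ joins two points if each lists the other. For every request $(p,x)$, it also joins $p$ to all servers of the request. Loops are discarded.

\subsection{Degree Analysis}

A point occupies at most $C+1$ positions over all queues: one for each of its requests, and at most one as a point of a core. It therefore belongs to at most $C+1$ lanes. Hence $k$ points meet at most $(C+1)k<K$ lanes, which proves (b).

The scan of a point $p$ produces at most $K$ edges at $p$ per scanned node, so at most $CK$ in all. Every other edge at $p$ comes from a request that $p$ serves. In a queue, at most $M$ requests have $b=0$, and each positive value of $b$ occurs at most once. So each position serves at most $M+K$ requests. The degree of $L$ is thus at most $CK+(C+1)(M+K)=\eps^{-O(d)}k$, which proves (a).

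\subsection{Fault-Tolerance and Stretch}

We first show that $p$ loses nothing by scanning only $t+1$ levels, and that servers are close to the requested node.

\begin{claim}[No Large Neighbors at Low Levels]\label{low}
If $j\le h(p)-t$, then all neighbors of $p_j$ are small.
\end{claim}
\begin{proof}
Suppose that $p_j$ has a large neighbor $x$. Put $i=j+t-1$, so that $\gamma5^j=5^i$ and $i<h(p)$. The level-$i$ ancestor of $x$ is large and lies within $(4+1+4)5^i$ of $p_i$. Then $p_i$ is dense, contrary to the definition of $h(p)$.
\end{proof}

\begin{lemma}[Servers are Close]\label{close}
If $x$ has level $j$, then every server of a request $(p,x)$ is within $5\cdot5^j$ of $x$.
\end{lemma}
\begin{proof}
First, any large node $y$ receives at most $\xi^2K$ requests. Indeed, let $i$ be its level. If $q$ requests $y$, then $i\le h(q)$, so $q_{i-1}$ is not dense and hence is small. It is also a child of a neighbor of $y$, and there are at most $\xi^2$ such children.

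Now let $z$ be the core of $x$, and let $(p,x)$ be request number $a$ in its queue. All nodes with core $z$ are ancestors of $z$, so there is at most one per level. Consequently, any $t$ consecutive levels contribute at most $t\xi^2K=M$ requests to this queue.

A server in one of the first $K$ positions is a point of $x$, and so is within $4\cdot5^j$ of $x$. Any other server $p'$ entered the queue through a request $(p',x')$ with number $a'\le a-M$. There are more than $M$ requests numbered $a',\dots,a$, so $x'$ has level at most $j-t$. Moreover, $x'$ is a descendant of $x$. Hence
\[
\delta(p',x)\le\delta(p',x')+\delta(x',x)\le(4+\gamma)5^{j-t}+4\cdot5^j\le5\cdot5^j. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{red}(c)]
Fix a lane $Y$ and a pair $p,q$ of level $i$. By symmetry, assume $h(q)\le h(p)$.

\smallskip\noindent\emph{Case 1: $i<h(q)$.}
Let $j=\max\{i,h(p)-t\}$. By Observation~\ref{obs}(c), $p$ scans $q_j$. This node is small: if $j=i$, because $q_i$ is not dense, and otherwise by Claim~\ref{low}. So $p$ lists $q$. Since $i<h(p)$ as well, the same argument shows that $q$ lists $p$. Thus $p$ and $q$ are adjacent in $L$.

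\smallskip\noindent\emph{Case 2: $h(q)\le i$.}
Some large node $x$ of level $h(q)$ lies within $9\cdot5^{h(q)}$ of $q_{h(q)}$, and $q$ requests it. Let $q'$ be a server of this request in $Y$. By Lemma~\ref{close},
\[
\delta(q,q')\le(4+9+5)5^{h(q)}\le18\cdot5^i .
\]
If $h(p)\le i$, choose $p'$ in the same way, so that $\delta(p,p')\le18\cdot5^i$.

Otherwise, let $y$ be the level-$i$ ancestor of $x$. It is large, and $\delta(q,y)\le(4+9+4)5^i=17\cdot5^i$. Hence $\delta(p_i,y)\le(4+\gamma/2+17)5^i\le\gamma5^i$, and $y$ is a neighbor of $p_i$. Claim~\ref{low} now gives $h(p)-t<i<h(p)$, so $p$ requests $y$. Let $p'$ be a server of this request in $Y$. By Lemma~\ref{close}, $\delta(q,p')\le22\cdot5^i$.

Either way, $p'$ is within $22\cdot5^i$ of $p$ or of $q$. The triangle inequality and Observation~\ref{obs}(c) give
\[
\delta(p,p')+\delta(p',q')+\delta(q',q)\le\delta(p,q)+2(22+18)5^i\le(1+\eps)\,\delta(p,q). \qedhere
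\]
\end{proof}

\section{Lightness}\label{sec:light}

Every edge of $L$ comes from the scan of one of its endpoints. The scan of $p$ produces at most $CK$ edges. By Observation~\ref{obs}(a) and Lemma~\ref{close}, each has weight at most $(4+\gamma+5)5^{h(p)}\le2\gamma5^{h(p)}$. So $\omega(L)\le2\gamma CK\sum_p5^{h(p)}$, and the next lemma proves Theorem~\ref{red}(d).

\begin{lemma}\label{radii}
$\sum_{p\in X}5^{h(p)}\le20\,CK\cdot W$.
\end{lemma}
\begin{proof}
Fix $p$ and let $j=h(p)-t$. If $\delta(p,q)\le5^{h(p)}/10=\gamma5^j/2$, then $q_j$ is a neighbor of $p_j$, and it is small by Claim~\ref{low}. There are therefore fewer than $\xi K\le CK$ such points $q$.

Take a closed tour of $X$ of weight at most $2W$. Since $n>CK$, one of the $CK$ points that follow $p$ on the tour is farther than $5^{h(p)}/10$ from $p$. So the $CK$ tour edges that follow $p$ weigh more than $5^{h(p)}/10$. Summing over $p$ counts each tour edge $CK$ times.
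\end{proof}

\section{Diameter}\label{sec:diam}

It remains to build a spanner for each lane. There are no faults in this section.

\begin{theorem}[The Case $k=0$]\label{zero}
A $(1+\eps)$-spanner of $X$ with degree $\eps^{-O(d)}$, diameter $O(\log n)$ and lightness $\eps^{-O(d)}\log n$ can be built in time $\eps^{-O(d)}n\log n$.
\end{theorem}

Call a node \emph{active} if it has a neighbor other than itself, and let $m$ be the number of active nodes. By Observation~\ref{obs}(b), an inactive node has no siblings.

We give each active node a \emph{representative} point, using a simpler form of the queue. For a point $v$, let $i_1<i_2<\cdots$ be the levels at which its nodes are active. For $a\le t$, the representative of $(v,i_a)$ is $v$. For $a>t$, it is any point $u\ne v$ such that $(u,i_{a-t})$ is a neighbor of $(v,i_{a-t})$.

\begin{lemma}[Representatives]\label{rep}
The representative of a level-$i$ node is within $5^i$ of it. Each point represents at most $t\xi$ nodes, and hence $m\le t\xi n$.
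\end{lemma}
\begin{proof}
Let $u$ represent $(v,i_a)$ with $a>t$, and put $j=i_{a-t}\le i_a-t$. Then $\delta(u,v)\le\gamma5^j<5^{j+t}\le5^{i_a}$. Since $v\in N_{j+t}$, it follows that $u\notin N_{j+t}$. Thus $j$ is one of the $t$ highest levels at which $u$ appears. Given $u$ and $j$, there are at most $\xi-1$ choices for $(v,j)$, and this node determines $(v,i_a)$. In addition, $u$ represents at most $t$ of its own nodes.
\end{proof}

\begin{lemma}[Shortcuts on a Line; cf.\ \cite{SE10}]\label{line}
One can build in time $O(m)$ a graph of degree at most $3$ on $\{1,\dots,m\}$ that joins any two vertices by a monotone path of at most $6\log_2m$ edges.
\end{lemma}
\begin{proof}
Join consecutive integers. Then process the interval $I=\{1,\dots,m\}$: join its two ends, split the rest into two intervals $I_1,I_2$ of size at most $|I|/2$ each, and recurse on those that are nonempty. Every integer is an end of exactly one processed interval, so the degree is at most $3$.

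Each vertex of $I$ reaches either end of $I$ monotonically within $3\log_2|I|$ edges. This is clear for the ends. Any other vertex goes by induction to the appropriate end of its half, and then needs at most three more edges: onto the other half, across it, and to the end of $I$.

Given two vertices, let $I$ be the smallest processed interval that contains both. If one is an end of $I$, we are done. Otherwise they lie in different halves, and we connect them through the two adjacent ends of $I_1$ and $I_2$, using at most $2(3\log_2|I|-3)+1$ edges.
\end{proof}

\head{The spanner.}
If $n<t$, the complete graph proves Theorem~\ref{zero}. Otherwise $m\le t\xi n\le n^3$, so $s:=\lceil\log_2m\rceil=O(\log n)$. Let $\Delta$ be the largest distance from some fixed point. Then $\Delta\le W$, and all distances are at most $2\Delta$.

We define three kinds of edges between active nodes. Each stands for the edge between the two representatives and has its weight.
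\begin{itemize}
\item \emph{Cross edges} join distinct neighbors.
\item \emph{Tree edges} join each active node to its lowest active proper ancestor, if it has one.
\item \emph{Shortcuts} are obtained by applying Lemma~\ref{line} to the active nodes, listed in a preorder of the net-tree, and keeping only the edges of weight at most $\Delta/m$.
\end{itemize}
By Observation~\ref{obs}(a) and Lemma~\ref{rep},
\begin{equation}\label{inside}
\text{an edge between two descendants of a level-$j$ node weighs at most } 10\cdot5^j .
\end{equation}

\head{Degree.}
Going down from a node, we meet only a path of inactive nodes before reaching active ones, because inactive nodes have no siblings. So the nodes joined to it from below by tree edges have a common parent, and there are at most $\xi$ of them. Each node thus has at most $2\xi+3$ edges, and each point has at most $t\xi(2\xi+3)$.

\head{Lightness.}
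The shortcuts weigh $O(m)\cdot\Delta/m=O(W)$ in total. Charge each cross edge to either endpoint and each tree edge to its upper endpoint. A level-$i$ node is charged at most $2\xi$ edges, each of weight at most $(\gamma+2)5^i$. It therefore suffices to show that the sum of $5^i$ over all active nodes $(v,i)$ is $O(W\log m)$.

The nodes with $5^i\le\Delta/m$ contribute at most $\Delta$. If level $i$ has an active node, then $|N_i|\ge2$. This gives $5^i\le2\Delta$, and a tour of $N_i$ gives $|N_i|5^i\le2W$. So only $O(\log m)$ levels remain, and each contributes at most $2W$.

\head{Stretch and diameter.}
Let the pair $p,q$ have level $i$. Since $\delta(p,q)>8\cdot5^i$, the neighbors $p_i$ and $q_i$ are distinct. They are therefore active and joined by a cross edge, of weight at most $\delta(p,q)+10\cdot5^i$.

Let $x$ be the lowest active ancestor of $p$. The ancestors of $p$ below $x$ have no siblings, so $x$ is the lowest active node of the form $(p,j)$, and $p$ represents it. Let $y$ be the highest active ancestor of $p$ of level at most $i-s$, or $y=x$ if there is none.

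If $y\ne x$, Lemma~\ref{line} gives a path of at most $6s$ edges from $x$ to $y$. It is monotone in the preorder, so it visits only descendants of $y$. By \eqref{inside} and Observation~\ref{obs}(c), each of its edges weighs at most
\[
10\cdot5^{i-s}\le10\cdot5^i/m\le\Delta/m ,
\]
and so was kept. The path weighs at most $60s\cdot5^{i-s}\le12\cdot5^i$.

From $y$, follow tree edges up to $p_i$. Their upper endpoints have distinct levels in $(i-s,i]$. Hence there are at most $s$ of them, and by \eqref{inside} they weigh at most $13\cdot5^i$ in total.

Do the same for $q$ and add the cross edge. The resulting walk from $p$ to $q$ has at most $14s+1=O(\log n)$ edges, and its weight is at most $\delta(p,q)+60\cdot5^i\le(1+\eps)\delta(p,q)$.

\section{Running Time}\label{sec:time}

\head{The tree.}
Apply Theorem~\ref{net} and sort its output, so that the children of any node can be found by binary search. The parents of two distinct neighbors are either equal or distinct neighbors. We thus find all pairs of distinct neighbors by starting from the pairs of siblings and testing, for each pair found, all pairs of their children. There are at most $\xi m=\eps^{-O(d)}n$ pairs by Lemma~\ref{rep}, so this takes $\eps^{-O(d)}n\log n$ time. It also determines $\xi$.

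We store only the nodes that are active or have at least two children; there are at most $m+n$ of them. Link each stored node to its lowest stored proper ancestor, which is its parent or the next stored node of the same point. An unstored node $(v,i)$ has no neighbor but itself. It has the same points as the highest stored node of $v$ below it, or only the point $v$ if there is none. So unstored nodes can be handled by binary search.

One traversal of the stored tree yields the preorder, the tree edges, the sizes and the cores. It also orders $X$ so that the points of each node form an interval. The spanner of Section~\ref{sec:diam} can now be written down directly, which completes the proof of Theorem~\ref{zero}.

\head{The reduction.}
The node $p_{h(p)}$ is stored. Indeed, if it is inactive, then it is dense only because it is large; its child $p_{h(p)-1}$ is small, so it has another child. We test every stored node for density by inspecting its neighbors, and one top-down pass then finds $p_{h(p)}$ for all $p$. Each $p$ descends $t$ levels from there, always taking the child whose interval contains $p$, and reads off the nodes it scans. All this takes $\eps^{-O(d)}n\log n$ time, as does sorting the at most $Cn$ requests.

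The lists and the edges to servers have total size at most $CKn$. A radix sort finds the pairs that list each other, and removes duplicate edges, in $O(CKn)$ time. This completes the proof of Theorem~\ref{red}.

\begin{proof}[Proof of Theorem~\ref{main}]
The case $k=0$ is Theorem~\ref{zero}. For $k\ge1$, apply Theorem~\ref{red}. Let $H$ be the union of $L$ and the spanners that Theorem~\ref{zero} gives for the lanes. (A lane with fewer than two points needs no edges.) By Fact~\ref{std}, each lane has doubling dimension at most $2d$ and a spanning tree of weight at most $2W$.

Each point lies in $\eps^{-O(d)}$ lanes. So $H$ has degree $\eps^{-O(d)}k$, and the lane spanners take $\eps^{-O(d)}n\log n$ time altogether. There are $\eps^{-O(d)}k$ lanes, so $\omega(H)\le\eps^{-O(d)}(k^2+k\log n)W$.

Let $|F|\le k$, and let $p,q\notin F$ be distinct. If $pq$ is an edge of $L$, we are done. Otherwise choose a lane $Y$ disjoint from $F$, and take $p',q'\in Y$ as in Theorem~\ref{red}(c). Go from $p$ to $p'$, through the spanner of $Y$ to $q'$, and on to $q$. This walk avoids $F$, has $O(\log n)$ edges, and weighs at most $(1+\eps)^2\delta(p,q)\le(1+3\eps)\delta(p,q)$. Running the construction with $\eps/3$ in place of $\eps$ proves the theorem.
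\end{proof}

\begin{proof}[Proof of Corollary~\ref{light}]
For fixed $\eps$ and $d$, Filtser and Solomon \cite{FS20} build a $(1+\eps)$-spanner of constant degree and constant lightness in $O(n\log n)$ time. Use it on the lanes in place of Theorem~\ref{zero}. The lane spanners then weigh $O(k)\cdot W$ in total, and the rest of the preceding proof applies, apart from the count of edges on the walk.
\end{proof}

\end{document}
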